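\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\GG{\mathbb{G}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Rational Fano manifolds without toric models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Moraga's problem and log rationality}

Moraga's survey of cluster type varieties poses this problem:

\begin{prob}\cite[Problem~9.5]{M}\label{open}
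Prove that the cluster type condition is open in families of terminal Fano varieties.
\end{prob}

A variety of cluster type is log rational, that is, it has an anticanonical divisor with a toric model. A log rational variety is rational. The known results in low dimension suggest a converse:

\begin{ques}\label{main}
Let $X$ be a smooth Fano variety which is general in its deformation family. If $X$ is rational, is it log rational?
\end{ques}

The answer is yes for del Pezzo surfaces \cite{GHK}, \cite{ALP}, and Loginov, Moraga and Vasilkov proved that it is yes for threefolds \cite{LMV}. Of the $88$ families of Fano threefolds with rational general member, $87$ even have a general member of cluster type. The exception is the family of prime threefolds of genus $7$ \cite{AFMY}.

\medskip

We show that Question \ref{main} has a negative answer in every dimension at least $4$, and that the statement in Problem \ref{open} is false in these dimensions, already for smooth Fano varieties (Theorem \ref{pencil}). In even dimensions at least $50$ there are counterexamples to Question \ref{main} whose Picard group is generated by the canonical class (Theorem \ref{grass}). On these rational varieties, every anticanonical divisor is a Calabi--Yau variety with canonical singularities. Both proofs count conditions on jets at a point, in the manner of Pukhlikov's regularity conditions \cite{P} and of the study of threefolds of small degree in \cite{ALP}.

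\medskip

We work over $\CC$ and use the terminology of \cite{KM}. Let
$$\Omega=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}$$
be the invariant volume form on $\GG_m^n$.

\begin{defn}\cite{EFM}, \cite{AFMY}
A smooth projective $n$-fold $X$ is \emph{log rational} if there is a birational map $\GG_m^n\dashrightarrow X$ for which $\Omega$ has no zeros on $X$. It is of \emph{cluster type} if this map can be chosen to be an open embedding outside a subset of codimension $2$ in $\GG_m^n$.
\end{defn}

One says that $X$ has \emph{coregularity zero} if there is an effective $\QQ$-divisor $D\sim_\QQ-K_X$ such that $(X,D)$ is log canonical (lc) and has a dlt modification with a zero-dimensional lc center. Otherwise $X$ has \emph{positive coregularity}.

Call a pair $(Y,D)$ \emph{mild} at a closed point $x$ if it is lc near $x$ and $\{x\}$ is not an lc center. Equivalently, $(Y,D;\fm_x^\eta)$ is lc near $x$ for small $\eta>0$. The obstruction we use is the following:

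\begin{prop}\label{obstruction}
Let $X$ be a smooth Fano variety.
\begin{enumerate}
\item If $X$ is log rational, there is $B\in|-K_X|$ such that $(X,B)$ is lc and some point is an lc center.
\item If $X$ has coregularity zero, there is $B\in|-2K_X|$ such that $(X,\frac12B)$ is lc and some point is an lc center.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $B$ be the polar divisor of $\Omega$. Then $(X,B)$ has the same log discrepancies as a toric pair, so it is lc. A monomial valuation with rationally independent weights has log discrepancy $0$, so its center on $X$ is an lc center. Its residue field is $\CC$, so this center is a point.

(2) Figueroa, Filipazzi, Moraga and Peng proved that a klt Fano variety of coregularity zero has a $1$- or $2$-complement of coregularity zero \cite{FFMP}. Thus one may take $D=\frac12B$ with $B\in|-2K_X|$. The zero-dimensional lc center on the dlt modification maps to a point of $X$.
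\end{proof}

\section{Counterexamples using Grassmannians of lines}

Let $N\geq3$ and let $V$ be a vector space of dimension $n=N+3$. For a general subspace $W\subset\Lambda^2V^*$ of dimension $n-1$, let $X=X_W$ be the linear section of $G=\Gr(2,V)$ defined by $W$. Then $X$ is smooth of dimension $N$, and $-K_X=\cO_X(1)$ generates $\Pic(X)$ by the Lefschetz theorem. The Koszul resolution gives $H^0(X,-K_X)=\Lambda^2V^*/W$.

By Bott's theorem, $H^1(T_G)=0$ and $T_G(-i)$ is acyclic for $1\leq i\leq n-1$. Hence $H^1(X,T_G|_X)=0$, and every small deformation of $X$ comes from moving $W$. So $X$ is general in its deformation family.

\begin{thm}\label{grass}
Let $N\geq50$ be even. Then $X$ is rational, and every member of $|-K_X|$ has canonical singularities. In particular, $X$ is not log rational.
\end{thm}

\begin{proof}
We begin with rationality. Extending a construction of Fano, Bolognesi, Ciliberto and Verra showed that $X$ is unirational and birational to a Pfaffian hypersurface \cite{BCV}. The argument below combines this with the classical parametrization of Pfaffian hypersurfaces by kernels, as in \cite{BD}.

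\begin{claim}\label{rational}
If $n$ is odd, then $X$ is birational to $\PP^{n-3}$.
\end{claim}

\emph{Proof of Claim \ref{rational}.} Fix subspaces $\Pi'\subset\Pi\subset V$ of codimensions $2$ and $1$. Let $\cZ$ be the variety of quadruples $([v],\ell,[\omega],W)$ such that:
\begin{itemize}
\item $v\in\Pi\setminus\Pi'$, and $\ell\not\subset\Pi$ is a $2$-dimensional subspace containing $v$;
\item $\omega\in\Lambda^2V^*$ has kernel $\CC v$;
\item $\omega\in W\subset(\Lambda^2\ell)^\perp$ and $\dim W=n-1$.
\end{itemize}
Put $d=\binom{n-1}2$. Choosing the entries in order shows that $\cZ$ is irreducible of dimension
$$2(n-2)+(d-1)+(n-2)(d-1)=\dim\Gr(n-1,\Lambda^2V^*)+n-3.$$
The kernel of $\omega|_\Pi$ has dimension $2$ and contains $v$, so it meets $\Pi'$ in a line $\CC v'$. Since $\ell\not\subset\Pi$, contraction with $v$ and with $v'$ gives surjections from $(\Lambda^2\ell)^\perp$ to $(V/\ell)^*$ and to $(\Pi/v')^*$. Both targets have dimension $n-2$. At a general point of $\cZ$ we therefore have isomorphisms
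\begin{equation}\label{isos}
W/\CC\omega\cong(V/\ell)^*,\qquad W/\CC\omega\cong(\Pi/v')^*.
\end{equation}

Such a point is determined by $(W,\ell)$: the vector $v$ spans $\ell\cap\Pi$, and $\omega$ spans the kernel of contraction with $v$ on $W$. It is also determined by $(W,[v'])$: the second isomorphism in (\ref{isos}) determines $[\omega]$, hence $[v]$, and then the first determines $\ell$. By comparing dimensions, $\cZ$ is birational over $\Gr(n-1,\Lambda^2V^*)$ both to the universal linear section and to the trivial family with fiber $\PP(\Pi')$. The claim follows by restricting to a general $W$.

\medskip

We turn to the singularities. A hypersurface singularity is canonical if and only if it is rational, and we test this with Lemma \ref{tests} below.

Fix $x=[\ell]\in G$ and a splitting $V=\ell\oplus Q$, so that $\dim Q=N+1$. A basis of $\ell$ identifies the standard chart around $x$ with $E=Q\oplus Q$. We regard $\omega\in\Lambda^2Q^*$ as the quadratic form $(u,v)\mapsto\omega(u,v)$ on $E$. The Pl\"ucker forms vanishing at $x$ are then the elements of $E^*\oplus\Lambda^2Q^*$. The subspaces $W$ for which $X_W$ is smooth of dimension $N$ at $x$ correspond to pairs
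$$T\in\Gr(N,E),\qquad\varphi:T^\perp\to\Lambda^2Q^*\ \text{ linear}.$$
Here $T$ is the tangent space at $x$, and the equations of $X_W$ are
\begin{equation}\label{equations}
\lambda+\varphi(\lambda)=0,\qquad\lambda\in T^\perp.
\end{equation}
The anticanonical divisors singular at $x$ are cut out by the forms $0\neq\omega\in\Lambda^2Q^*$. Call $(T,\varphi,[\omega])$ \emph{bad} if this divisor does not have a rational singularity at $x$. This is a constructible condition.

\begin{claim}\label{count}
If $N\geq50$, the pairs $(T,\varphi)$ which occur in a bad triple have codimension greater than $N$.
\end{claim}

\emph{Proof of Claim \ref{count}.} For $a=(a_1:a_2)\in\PP^1$, define $\pi_a:E\to Q$, up to a scalar, by $\pi_a(u,v)=a_1u+a_2v$. The subspaces $T$ for which some $\pi_a|_T$ has a kernel of dimension at least $i$ have codimension at least $i(i+1)-1$. This exceeds $N$ when $i>\sqrt N$. We may therefore assume that
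\begin{equation}\label{kernels}
\dim\ker(\pi_a|_T)\leq\sqrt N\quad\text{for all }a.
\end{equation}

Let $\omega$ have rank $2r$ as a skew form, hence rank $4r$ as a quadratic form on $E$. Let $\rho$ be the dimension of the image of $T$ in $E/\ker\omega$, and let $\epsilon$ be the rank of $\omega|_T$. If $\epsilon\geq3$, the divisor has a surface section of type $A_1$, and the triple is not bad. So let $\epsilon\leq2$, and put $s=\rho-\epsilon$ and $\delta=2r-\rho$. There are independent linear forms on $E$ such that
$$\omega=y_1^2+\dots+y_\epsilon^2+x_1z_1+\dots+x_sz_s+w_1^2+\dots+w_t^2,\qquad t=2\delta+\epsilon,$$
where the $z_i,w_j$ lie in $T^\perp$ and the $y_h,x_i$ are independent on $T$. By (\ref{equations}), the equation of the divisor on $X_W$ is
\begin{equation}\label{local}
f=\sum_h y_h^2-\sum_i x_i\,\varphi(z_i)+\sum_j\varphi(w_j)^2.
\end{equation}

Let $\Sigma$ be the set of pairs $(T,[\omega])$ with given $r,\rho,\epsilon$. The classes $[\omega]$ depend on $r(2N+1-2r)-1$ parameters. Prescribing $\rho$ imposes $(N-\rho)(4r-\rho)$ conditions on $T$, and prescribing $\epsilon$ imposes $\binom{s+1}2$ more. Hence the number $e=N+\dim\Sigma-\dim\Gr(N,E)$ is
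\begin{equation}\label{excess}
e=N-1+\binom{\rho+1}2-\binom{s+1}2-\delta(N-\rho)-\frac{\delta(\delta-1)}2.
\end{equation}
It suffices to prove that, for each $(T,[\omega])\in\Sigma$ satisfying (\ref{kernels}), the bad $\varphi$ have codimension greater than $e$.

If $\delta\geq0$, then $e\leq N-1+\epsilon\rho$. Otherwise $t\geq0$ forces $\delta=-1$ and $\epsilon=2$, and then $e=2N+\rho-3$. In both cases $e<3N$.

Put $k=\lfloor(N-2-\sqrt N)/2\rfloor$. For $N\geq50$ we have $k\geq20$ and $k\geq0.38N$, so
\begin{equation}\label{bound}
k(k-3)/2>3N>e.
\end{equation}
Let $K\subset T$ be the subspace on which all the $y_h$ vanish. By (\ref{kernels}), every $\pi_a|_K$ has rank at least $2k$. Choose a general subspace $K_0\subset K$ of dimension $k$, and set
$$p_i=\varphi(z_i)|_{K_0},\qquad q_j=\varphi(w_j)|_{K_0},\qquad c=\sum_i x_i|_{K_0}\,p_i.$$
By Lemma \ref{free}, the linear map $\varphi\mapsto(p_i,q_j)$ is onto the space of $(s+t)$-tuples of quadratic forms on $K_0$. So we may count conditions on the $p_i$ and $q_j$. Every subspace of $T$ is tangent to a smooth germ in $X_W$, and by Lemma \ref{tests}(1) it is enough to find one such germ on which $f$ defines a rational singularity.

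\smallskip

\emph{Case 1: $\epsilon\geq1$ and $s\geq1$.} If $c$ has no square factor, it has three distinct roots on a general plane in $K_0$. Add to this plane a vector of $T$ on which $\omega\neq0$. On the corresponding germ, $f$ has type $D_4$. As $p_1$ varies, $c$ runs through an affine space of dimension $k(k+1)/2$. The cubics with a square factor, including $0$, depend on $2k-1$ parameters. Thus the bad locus has codimension at least $k(k-3)/2+1$, and (\ref{bound}) applies.

\smallskip

\emph{Case 2: $\epsilon=0$ and $s\geq2$.} If the general surface section of $\{c=0\}\subset\PP(K_0)$ has only Du Val singularities, Lemma \ref{tests}(2) applies with weights $(1,1,1,1)$. A normal cubic surface is Du Val unless it is a cone \cite{BW}. An irreducible non-normal cubic hypersurface is double along a linear space of codimension $2$, because its general plane section has exactly one singular point. So in the bad case $c$ is reducible or zero, or lies in the square of an ideal generated by two linear forms, or is a polynomial in three linear forms. These families have dimensions
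$$k(k+3)/2-1,\qquad 5k-6,\qquad 3k+1,$$
and the first is the largest. The forms $x_1,x_2$ are independent on $K_0$. Hence, as $p_1,p_2$ vary, $c$ runs through an affine space of dimension $k^2$. The codimension is again at least $k(k-3)/2+1$.

\smallskip

\emph{Case 3: $\epsilon=2$ and $s=0$.} Here $t=4r-2\geq2$. If $\sum q_j^2$ is non-zero on some line in $K_0$, that line and the directions $y_1,y_2$ give a singularity of type $A_3$. The equation $\sum q_j^2=0$ determines $q_1$ up to sign from the other $q_j$, so it has codimension at least $k(k+1)/2>e$.

\smallskip

In the remaining cases $\rho\leq1$. Then (\ref{excess}) is negative, and there is nothing to prove, unless $\rho=r=1$. In that situation $e=\epsilon$.

\smallskip

\emph{Case 4: $r=1$, $\epsilon=0$ and $s=1$.} We must show that a general $\varphi$ is not bad. Take a $4$-dimensional germ with tangent space in $K_0$ and coordinates $x_1,u_1,u_2,u_3$. For the weights $(2,1,1,1)$, the initial form of $f$ is
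$$-x_1p_1(u)+q_1(u)^2+q_2(u)^2,$$
of degree $4<5$. For general $\varphi$, the conic $p_1$ is smooth and meets the quartic $q_1^2+q_2^2$ transversally. So this hypersurface is singular only along $u=0$, and its quadratic part there has rank $3$ when $x_1\neq0$. Lemma \ref{tests}(2) applies.

\smallskip

\emph{Case 5: $r=1$, $\epsilon=1$ and $s=0$.} If $q_1^2+q_2^2+q_3^2$ defines a smooth plane quartic on some $3$-dimensional subspace of $K_0$, Lemma \ref{tests}(2) applies, with weight $2$ for $y_1$ and weight $1$ for the other three coordinates. For a fixed subspace this holds for general $q_j$. Take two such subspaces meeting only in $0$. The restrictions of the $q_j$ to them vary independently, so the bad locus has codimension at least $2>e$. This proves the claim.

\medskip

The universal linear section has dimension $N+\dim\Gr(n-1,\Lambda^2V^*)$, and $\mathrm{GL}(V)$ acts transitively on $G$. So Claim \ref{count} shows that a general $X_W$ has no bad point. Hence every $B\in|-K_X|$ has canonical singularities. By inversion of adjunction \cite[Thm.~5.50]{KM}, the pair $(X,B)$ is plt, and no point is an lc center. Theorem \ref{grass} now follows from Claim \ref{rational} and Proposition \ref{obstruction}(1).
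\end{proof}

\begin{lemma}\label{tests}
Let $f$ be a function germ at a point $x$ of a smooth variety. Then $\{f=0\}$ has a rational singularity at $x$ in each of the following cases.
\begin{enumerate}
\item The restriction of $f$ to a smooth germ through $x$ is non-zero and defines a rational singularity.
\item For some positive weights on at least three local coordinates, the initial form $f_0$ has degree less than the sum of the weights, and $\{f_0=0\}$ has rational singularities outside the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Elkik \cite{E} proved that a variety has rational singularities along a Cartier divisor which has rational singularities, and that this property is open in flat families. The first statement gives (1). In (2), the hypersurface $\{f_0=0\}$ is normal and Cohen--Macaulay, has negative $a$-invariant, and has rational singularities off the vertex. By \cite{F}, \cite{W}, such a graded singularity is rational. Rescaling the coordinates degenerates $f$ to $f_0$, and the second statement applies.
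\end{proof}

\begin{lemma}\label{free}
Let $K\subset Q\oplus Q$ be a subspace on which every $\pi_a$ has rank at least $2k$. If $K_0\subset K$ is a general subspace of dimension $k$, then every quadratic form on $K_0$ is the restriction of an element of $\Lambda^2Q^*$.
\end{lemma}

\begin{proof}
It suffices to find $(u_1,v_1),\dots,(u_k,v_k)\in K$ such that the $2k$ vectors $u_i,v_i$ are independent. Indeed, this condition is open, and it lets us prescribe the numbers $\omega(u_i,v_j)$ arbitrarily.

Suppose that fewer than $k$ pairs have been chosen, and let $Q_0$ be the span of their components. If no further pair exists, the image of $K$ in $\CC^2\otimes(Q/Q_0)$ is a linear space of matrices of rank at most $1$. Such matrices have a common kernel or a common image. In both cases some $\pi_a|_K$ has rank at most $\dim Q_0+1\leq2k-1$, a contradiction.
\end{proof}

\begin{rmk}
The bound $N\geq50$ has not been optimized. The proof concerns only members of $|-K_X|$. It does not decide whether $X$ has positive coregularity. The examples of the next section do have this stronger property.
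\end{rmk}

\section{Counterexamples using pencils of hypersurfaces}

Let $n\geq4$, and let
$$X=\{sF+tG=0\}\subset\PP^1\times\PP^n$$
be a smooth divisor of bidegree $(1,n)$. It is the blow-up of $\PP^n$ along $\{F=G=0\}$, so it is rational. It is Fano, with $-K_X=\cO_X(1,1)$. The Euler sequence gives $H^1(X,T_{\PP^1\times\PP^n}|_X)=0$, so every small deformation of $X$ is again such a divisor.

\begin{thm}\label{pencil}
For every $n\geq4$, a general $X$ has positive coregularity and is not log rational, while some smooth $X$ are of cluster type. In particular, neither log rationality nor the cluster type condition is open in families of smooth Fano $n$-folds.
\end{thm}

\begin{proof}
We first construct the special members. Let
$$F=x_0x_1\cdots x_{n-1}+g(x_1,\dots,x_n),$$
with $g$ general of degree $n$. By Bertini's theorem, $\{F=0\}$ is smooth outside $(1:0:\dots:0)$. Hence $X$ is smooth for general $G$. The functions $y_i=x_i/x_n$, for $1\leq i<n$, and $y_n=F/x_n^n$ identify $\{x_1\cdots x_nF\neq0\}$ with $\GG_m^n$. This open set misses the center of the blow-up, so it embeds in $X$. Moreover,
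$$\Omega=\frac{dy_1\wedge\dots\wedge dy_{n-1}\wedge d(x_0/x_n)}{F/x_n^n}.$$
On $\PP^n$ this form has no zeros, and it has simple poles along $F=0$ and $x_n=0$. It therefore has order $0$ along the exceptional divisor, and $X$ is of cluster type.

\medskip

Now let $X$ be general. We use three properties of mildness, all of which follow from its description in terms of $\fm_x^\eta$. An average of mild boundaries is mild. On a smooth variety, a boundary is mild at $x$ if its restriction to a smooth germ through $x$ is mild, by inversion of adjunction. It is also mild if the boundary defined by a weighted initial form is mild, by semicontinuity of log canonical thresholds.

\begin{claim}\label{fibers}
Let $Q\subset\PP^n$ be any member of a general pencil of hypersurfaces of degree $n$, and let $D\in|\cO_Q(2)|$. Then $(Q,\frac12D)$ is mild at every point $x$.
\end{claim}

\emph{Proof of Claim \ref{fibers}.} Suppose first that $Q$ is smooth at $x$. In affine coordinates centered at $x$, write its equation as $z+f_2+f_3+\dots+f_n$, with $f_i$ homogeneous of degree $i$. Let $f_i'$ be the restriction of $f_i$ to $z=0$. The other $n-1$ coordinates are local coordinates on $Q$. In what follows, $0$ counts as a cube. Consider two conditions:
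\begin{enumerate}
\item[(R1)] The form $f_2'$ has rank at least $2$, or it has rank $1$ and the restriction of $f_3'$ to its kernel is not a cube.
\item[(R2)] For every linear form $l$, write $(z+f_2+zl)|_Q=h_3+h_4+\cdots$. Then $h_3$ is not a cube, or $h_3=y^3\neq0$ and $h_4$ is not divisible by $y$.
\end{enumerate}
Condition (R1) fails in codimension
$$\min\left\{\binom n2,\ \binom{n-1}2+\binom n3-(n-2)\right\}>n.$$
In (R2), the form $h_3+f_3'$ depends only on $l,f_2$, and $h_4+f_4'$ depends only on $l,f_2,f_3$. So for fixed $l$ the condition fails in codimension at least
$$\min\left\{\binom{n+1}3,\ \binom{n+1}3-(n-1)+\binom{n+1}4\right\}=\binom{n+1}3.$$
Letting $l$ vary, (R2) fails in codimension at least $\binom{n+1}3-n>n$. The pairs $(Q,x)$ in a pencil form a family of dimension $n$. Hence, for a general pencil, both conditions hold at every smooth point of every member.

Every hyperplane section of $Q$, with coefficient $1$, is mild at $x$. This is clear unless the hyperplane is tangent at $x$. In that case restrict to a general $3$-dimensional germ. By (R1), in suitable coordinates the equation has one of the weighted initial forms
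$$uv,\qquad uv+w^2,\qquad u^2+v^3+w^3,\qquad u^2+v^2w.$$
These define a normal crossing, two Du Val singularities and a pinch point. Each is an lc boundary on $\CC^3$ whose lc centers have positive dimension. By averaging, $(Q,\frac12D)$ is mild when $D$ is cut out by a product of two linear forms.

Suppose that $D$ passes through $x$ and is cut out by an irreducible quadric $g_1+g_2$. If $D$ has multiplicity at least $3$ at $x$, then $g_1$ is a multiple of $z$. It is non-zero, since otherwise $z$ would divide $g_2$. Thus the quadric is proportional to $z+f_2+zl$ for some $l$, and (R2) applies. So, whatever the multiplicity, the restriction of $D$ to a general surface germ has one of the weighted initial forms
$$u,\qquad u^2,\qquad uv,\qquad u^2v,\qquad u^3+v^3,\qquad u^3+v^4.$$
With coefficient $\frac12$ each of these is mild. The first four have normal crossing support with at most one component of coefficient $1$. The last two have log canonical thresholds $\frac23$ and $\frac7{12}$.

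Now suppose that $Q$ is singular at $x$, with equation $f_2+f_3+\cdots$. A general pencil meets the discriminant hypersurface, which is irreducible, at general points. Hence $Q_0=\{f_2=0\}\subset\PP^{n-1}$ is a smooth quadric, and $f_3$ cuts out a smooth divisor on it. The blow-up of $x$ resolves this singularity, and its exceptional divisor $Q_0$ has discrepancy $n-3$. Let $m$ be the order of $D$ along $Q_0$, and let $D_0\in|\cO_{Q_0}(m)|$ be the restriction of the strict transform of $D$.

Either $m\leq2$, or $D$ is cut out by $f_2$, in which case $m=3$ and $D_0$ is smooth. In both cases $(Q_0,\frac12D_0)$ is lc. For $m\leq2$ this follows by restricting to a quadric surface through a given point, since an effective $\QQ$-divisor of bidegree at most $(1,1)$ on $\PP^1\times\PP^1$ is lc. The coefficient of $Q_0$ in the log pullback of $(Q,\frac12D;\fm_x^\eta)$ is $m/2+\eta-(n-3)<1$. By inversion of adjunction this log pullback is lc near $Q_0$, and the claim is proved.

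\medskip

Let $B\in|-2K_X|$ be such that $(X,\frac12B)$ is lc. Let $x\in X$, and let $Q$ be the fiber of $X\to\PP^1$ through $x$. Write $B=bQ+B'$, where $B'$ does not contain $Q$. Then $b\leq2$ and $B'|_Q\in|\cO_Q(2)|$. The divisor $Q$ is normal, so log canonicity passes from $Q$ to a neighborhood of it \cite{K}. By Claim \ref{fibers}, $(X,Q+\frac12B';\fm_x^\eta)$ is lc near $x$ for small $\eta>0$. Hence $(X,\frac12B)$ is mild at $x$.

This holds in particular when $B$ is twice a member of $|-K_X|$. By Proposition \ref{obstruction}, $X$ has positive coregularity and is not log rational.
\end{proof}

\begin{rmk}
The bound $n\geq4$ is sharp by \cite{LMV}. For $n=3$ the construction gives the blow-up of $\PP^3$ along the intersection of two cubics, and a general such threefold is of cluster type \cite{AFMY}.
\end{rmk}

\begin{thebibliography}{FFMP}

\bibitem[AFMY]{AFMY} E. Alves da Silva, F. Figueroa, J. Moraga, J. I. Y\'a\~nez, \emph{Cluster type smooth Fano threefolds}, arXiv:2610.36656.

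\bibitem[ALP]{ALP} A. Avilov, K. Loginov, V. Przyjalkowski, \emph{Coregularity of smooth Fano threefolds}, arXiv preprint (2023).

\bibitem[BCV]{BCV} M. Bolognesi, C. Ciliberto, A. Verra, \emph{On Fano varieties of index one that are linear sections of Grassmannians of lines}, arXiv:2609.21503.

\bibitem[BD]{BD} A. Beauville, R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris \textbf{301} (1985), 703--706.

\bibitem[BW]{BW} J. W. Bruce, C. T. C. Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. \textbf{19} (1979), 245--256.

\bibitem[E]{E} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[EFM]{EFM} J. Enwright, F. Figueroa, J. Moraga, \emph{Log Calabi--Yau pairs of birational complexity zero}, arXiv:2404.05878.

\bibitem[F]{F} H. Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. \textbf{36} (1981), 35--44.

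\bibitem[FFMP]{FFMP} F. Figueroa, S. Filipazzi, J. Moraga, J. Peng, \emph{Complements and coregularity of Fano varieties}, arXiv:2211.09187.

\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015), 65--168.

\bibitem[K]{K} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LMV]{LMV} K. Loginov, J. Moraga, A. Vasilkov, \emph{Birational complexity of log Calabi--Yau $3$-folds}, arXiv preprint (2024).

\bibitem[M]{M} J. Moraga, \emph{Cluster type varieties}, arXiv:2602.23584.

\bibitem[P]{P} A. V. Pukhlikov, \emph{Birational automorphisms of Fano hypersurfaces}, Invent. Math. \textbf{134} (1998), 401--426.

\bibitem[W]{W} K.-i. Watanabe, \emph{Rational singularities with $k^*$-action}, in: Commutative algebra (Trento, 1981), Dekker, 1983, 339--351.

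\end{thebibliography}

\end{document}
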